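\documentclass[aps,pra]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Casimir Force for Absorbing Media at Arbitrary Bath Temperatures:
Optimal Bounds on the Departure from the Lifshitz Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We bound the Casimir pressure between absorbing plates whose atoms are coupled to baths with
general spectral densities and an arbitrary temperature profile between $T_-$ and $T_+$. We treat
the electromagnetic field in $3+1$ dimensions and plates made of any number of nonmagnetic layers.
The pressure is shown to lie between the Lifshitz pressures at $T_-$ and $T_+$, up to an error
$C\,(T_+-T_-)$ that does not depend on the materials. For a gap $a$, the coefficient $C$ never
exceeds $5\zeta(3)/4\pi a^3$. Well below the thermal wavelength it reduces to $\zeta(3)/2\pi a^3$,
and this value is optimal. In the same regime, the supremum of the repulsive pressure obtainable
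with temperatures up to $T_+$ is $3\zeta(3)T_+/8\pi a^3$. Both limits are approached by two
isothermal metallic plates whose baths act in complementary frequency bands. The derivation rests
on a sum rule that holds at a fixed decay constant of the evanescent waves. We also obtain a bound
for periodic bodies of arbitrary shape.
\end{abstract}

\maketitle

\section{Introduction}

The Lifshitz formula \cite{Lifshitz} gives the Casimir force between two plates in terms of their
permittivities, provided that the plates and the field share one temperature. An absorbing plate
takes its temperature from the environment to which it loses energy, and different parts of a
device can be coupled to different environments. It is therefore important to know how far the
force can depart from the Lifshitz value, and whether a suitable choice of materials can make the
departure arbitrarily large.

The microscopic setting for this question goes back to Huttner and Barnett \cite{HB} and to
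Kupiszewska \cite{Kup}. Lombardo, Mazzitelli and Rubio L\'opez \cite{LMR} described the atoms of
two slabs as quantum Brownian particles. For a scalar field in $1+1$ dimensions at a single
temperature, they showed that the vacuum and Langevin contributions add up to the Lifshitz force
for a general spectral density of the baths.

Several temperatures and three dimensions have also been treated. The stationary pressure between
half-spaces at different temperatures was obtained by Antezza et al.\ \cite{Antezza}, and
scattering formulas are available for arbitrary bodies \cite{Messina,Kruger}. The emergence of the
stationary state from the open system dynamics was studied in Refs.~\cite{LMRT,RL}. The resulting
expressions are real frequency integrals, which require the full optical response and the
temperature of every source. Their evaluation in particular cases shows that resonances can
enhance the nonequilibrium force and reverse its sign \cite{Cohen,Bimonte}. Intravaia, Haakh and
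Henkel \cite{IHH} found repulsion by populating surface plasmons selectively, an idea that we use
below.

Much less is known about general limits. In equilibrium, passivity bounds the force by its value
for ideal mirrors \cite{LJR,HJ}. Out of equilibrium there are bounds on the torque that depend on
the susceptibility \cite{Strekha}. There are also material-independent bounds on heat transfer,
obtained from frequency sum rules \cite{Zhang}. The closest result for the pressure is that of
Khodja and Khodja \cite{Khodja}, who bound the phase-averaged contribution of propagating waves at
large separation. It does not cover finite gaps or evanescent waves. We know of no
material-independent bound on the full nonequilibrium pressure.

In this paper we obtain such a bound. We drop the assumption of a common temperature in the model
of Ref.~\cite{LMR}, and show that the Lifshitz formula survives as a two-sided inequality with an
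explicit error term. The inequality holds at all separations and temperatures. We prove that its
coefficient is optimal at short distances, and we determine the largest repulsion in that regime.
The stationary Langevin solution and the equilibrium formula are taken from the works cited above.
The new elements are the sum rule at fixed decay constant, the bounds, and the proof of their
optimality.

Section II sets up the model and its steady state. Section III derives the two properties of the
mirrors that we need. Section IV contains the bounds on the force and the plates that saturate
them. Section V treats bodies of arbitrary shape, and Section VI gives our conclusions. Three
Appendices complete the derivations.

\section{The Model}

\subsection{Plates and baths}

We use Heaviside--Lorentz units with $\hbar=c=k_B=1$. The region $|z|<a/2$ is empty. Each of the
two mirrors, $j=1,2$, consists of a finite number of homogeneous, isotropic and nonmagnetic layers.
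The outermost layer is semi-infinite and may be vacuum. The Lagrangian is that of Ref.~\cite{LMR},
with the vector potential in place of the scalar field. A layer may contain several species of
oscillators. Each species has a mass $m$, a frequency $\omega_0\geq0$, a plasma frequency
$\omega_P$, and local baths with spectral density $J(\omega)\geq0$.

We write the response functions in terms of $w=-\omega^2$. Imaginary frequencies correspond to
$w>0$, and positive real frequencies to $w=-\omega^2-i0$. Eliminating the baths gives the
permittivity $\epsilon=1+\chi$, with \cite{LMR}
\begin{equation}
\chi(w)=\sum_{\rm species}\frac{\omega_P^2}{\omega_0^2+w+g(w)},\qquad
g(w)=\frac2m\int_0^\infty d\omega'\,\frac{J(\omega')}{\omega'}\,\frac{w}{w+\omega'^2}.
\label{chi}
\end{equation}
We require the last integral to converge. We also exclude undamped modes, whose occupation would
remember the initial state. Precisely, we assume that outside a discrete set of frequencies, which
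carries no spectral weight, the permittivities are continuous and nonzero on the real axis and at
least one layer absorbs.

The temperature of the baths may depend in any way on $z$ and on the species. The radiation
arriving from $z=\pm\infty$ is thermal. All these temperatures lie in an interval $[T_-,T_+]$, and
we put $\Delta T=T_+-T_-$.

\subsection{Vacuum and Langevin contributions}

Consider a Fourier component with lateral wave vector $\mathbf q$. The subscripts $l$ and $t$ will
denote the lateral directions parallel and perpendicular to $\mathbf q$. Each polarization $\sigma$
is described by a scalar amplitude: $\phi=B_z/q$ for TE waves and $\phi=D_z/q$ for TM waves. The
corresponding Green function obeys
\begin{equation}
\Big[-\partial_z\frac1\alpha\partial_z+\frac{k^2}{\alpha}\Big]G(z,z')=\delta(z-z'),\qquad
k^2=q^2+w\epsilon=\kappa^2+w\chi,\qquad \kappa^2=q^2+w,
\label{green}
\end{equation}
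where $\alpha=1$ for TE and $\alpha=\epsilon$ for TM. For evanescent waves, $\omega<q$, the decay
constant in the gap is $\kappa$.

Let $u(y)$ be the solution that decays into mirror $j$, with $y$ the depth below its surface. The
admittance of the mirror is $Y_j=-u'(0)/\alpha u(0)$, and its reflection coefficient is
$r_j=(\kappa-Y_j)/(\kappa+Y_j)$. Seen from the center of the gap, the admittance is
\begin{equation}
M_j=\kappa\,\frac{1-r_jx}{1+r_jx},\qquad x=e^{-\kappa a}.
\label{M}
\end{equation}
We need $G\equiv G(0,0)$ and $H\equiv-\partial_z\partial_{z'}G(0^-,0^+)$, which are
\begin{equation}
G=\frac1{M_1+M_2}=\frac{\Gamma(r_1,r_2)}{2\kappa},\qquad
H=\frac{M_1M_2}{M_1+M_2}=\frac\kappa2\,\Gamma(-r_1,-r_2),\qquad
\Gamma(r_1,r_2)=\frac{(1+r_1x)(1+r_2x)}{1-r_1r_2x^2}.
\label{GH}
\end{equation}
At real frequencies they define the nonnegative densities
\begin{equation}
\nu_e=\frac2{\pi\omega}\,{\rm Im}\,G,\qquad \nu_o=-\frac2{\pi\omega}\,{\rm Im}\,H .
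\end{equation}
The labels recall that $\phi(0)$ and $\phi'(0)$ measure the even and odd parts of the field in the
gap.

The stationary field is the sum of a vacuum contribution, due to the incoming radiation, and a
Langevin contribution, due to the baths. These sources are mutually uncorrelated. Appendix A shows
that the symmetrized spectra of $\phi(0)$ and $\phi'(0)$ are $\Theta_e\nu_e$ and $\Theta_o\nu_o$.
Here $\Theta_e$ and $\Theta_o$ are weighted averages, over the sources, of the oscillator energy
$\Theta(\omega,T)=\frac\omega2\coth\frac\omega{2T}$. Consequently
\begin{equation}
\Theta(\omega,T_-)\leq\Theta_e,\ \Theta_o\leq\Theta(\omega,T_+).
\label{sandwich}
\end{equation}
This is the only property of the temperature profile that enters our bounds.

\section{Response of the Mirrors at Fixed Decay Constant}

\subsection{A sum rule}

Dispersion relations are usually written at fixed $q$. Their frequency integrals then run over
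both evanescent and propagating waves. We will instead keep $\kappa>0$ fixed, so that
$q^2=\kappa^2+\omega^2$ varies with the frequency and every point of the integration is
evanescent. The same variable parametrizes the plasmon branches in Ref.~\cite{IHH}. We now show
that causality and passivity are preserved along these curves.

Let $\mathcal B$ be the class of complete Bernstein functions. These are the functions that are
analytic off $(-\infty,0]$, nonnegative for $w>0$, and satisfy ${\rm Im}f\geq0$ for
${\rm Im}\,w>0$. The class is closed under sums and under harmonic sums
$(f_1^{-1}+f_2^{-1})^{-1}$. We use the following standard facts \cite{SSV}. If $f\in\mathcal B$ is
not identically zero, then $w/f\in\mathcal B$, and $0\leq\arg f\leq\arg w$ in the upper half-plane.
Moreover,
\begin{equation}
f(w)=f(0^+)+bw+\int_0^\infty\frac{w\,d\mu(\omega)}{w+\omega^2},\qquad
\frac1{f(w)}=b'+\frac{b''}{w}+\int_0^\infty\frac{\omega^2\,d\tilde\mu(\omega)}{w+\omega^2},
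\label{rep}
\end{equation}
with nonnegative constants and positive measures.

By Eq.~(\ref{chi}), $g\in\mathcal B$. In any material layer $1/\chi$ is then a harmonic sum of
functions in $\mathcal B$, so it belongs to $\mathcal B$. It follows that
\begin{equation}
w\chi,\qquad \frac1\epsilon=\frac1{1+\chi},\qquad \frac{w\chi}{\epsilon}=\frac{w}{1+1/\chi}
\end{equation}
all belong to $\mathcal B$. Therefore, at fixed $\kappa$, the coefficients $1/\alpha$ and
$k^2/\alpha=(\kappa^2+w\chi)/\alpha$ in Eq.~(\ref{green}) are in $\mathcal B$ for both
polarizations.

For $w$ off the cut, these coefficients are nonzero and lie in one sector of opening less than
$\pi$. By the Lax--Milgram lemma, the decaying solution on the half-line with $u=1$ at the center
of the gap exists, is unique, and is analytic in $w$. Integration by parts along this half-line
gives
\begin{equation}
M_j=\int_0^\infty dy\,\Big(\frac1\alpha|u'|^2+\frac{k^2}\alpha|u|^2\Big).
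\label{form}
\end{equation}
Thus $M_j\in\mathcal B$, and so are $1/G$ and $H$.

For $w>0$ we have $Y_j>0$, and hence $|r_j|<1$. On $[-1,1]^2$ the function $\Gamma$ increases with
each argument, so
\begin{equation}
\frac{1-x}{1+x}\leq\Gamma\leq\frac{1+x}{1-x}.
\label{range}
\end{equation}
In particular $G$ and $H$ are bounded for $w>0$, so that $b''=0$ for $G$ and $b=0$ for $H$. The
densities of the measures in Eq.~(\ref{rep}) are given by Stieltjes inversion. They coincide with
$\nu_e$ and $\nu_o$, because the boundary values taken at fixed $\kappa$ and at fixed $q$ agree
(Appendix A). We conclude that, for every $w>0$,
\begin{equation}
\int_0^\infty\frac{w\,\nu_e\,d\omega}{w+\omega^2}\leq G(\kappa,0^+)-G(\kappa,w),\qquad
\int_0^\infty\frac{w\,\nu_o\,d\omega}{w+\omega^2}\leq H(\kappa,w)-H(\kappa,0^+),
\label{sumrule}
\end{equation}
where the integrals are taken at fixed $\kappa$. These are equalities unless the measures have
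atoms at the exceptional frequencies.

The same argument gives the representation (\ref{rep}) at fixed $q$. In that case $k^2/\alpha$
equals $q^2+w+w\chi$ or $q^2/\epsilon+w$, and both are in $\mathcal B$.

\subsection{Relation between the two polarizations}

We also need to compare the two polarizations. Appendix B shows that, for each mirror,
\begin{equation}
0\leq-r_j^{\rm TE}\leq r_j^{\rm TM}\leq1\qquad{\rm for}\quad 0<w\leq\kappa^2 .
\label{TETM}
\end{equation}
For a single interface this is a familiar property of the Fresnel coefficients. Since $\Gamma$ is
increasing, it implies
\begin{equation}
\Gamma(r_1^{\rm TE},r_2^{\rm TE})+\Gamma(r_1^{\rm TM},r_2^{\rm TM})
\geq\Gamma(r_1^{\rm TE},r_2^{\rm TE})+\Gamma(-r_1^{\rm TE},-r_2^{\rm TE})
=2\,\frac{1+r_1^{\rm TE}r_2^{\rm TE}x^2}{1-r_1^{\rm TE}r_2^{\rm TE}x^2}\geq2 .
\label{two}
\end{equation}
Let $\rho_j(\kappa)\in[0,1]$ be the limit of $r_j^{\rm TM}$ as $w\to0^+$. This limit is the same at
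fixed $q$ and at fixed $\kappa$. Indeed, for $w>0$ the admittance is the minimum of a positive form
like (\ref{form}), and the two prescriptions change $k^2$ by a factor between $1$ and
$1+w/\kappa^2$.

The static TE coefficients are nonpositive, so $\Gamma^{\rm TE}\leq1$ at $w=0^+$. We now use
Eq.~(\ref{two}) for $\kappa^2\geq w$ and Eq.~(\ref{range}) for $\kappa^2<w$, and obtain
\begin{equation}
\sum_\sigma\big[G(\kappa,0^+)-G(\kappa,w)\big]\leq
\frac{\Gamma(\rho_1,\rho_2)-1}{2\kappa}+\theta(w-\kappa^2)\,\frac{2x}{\kappa(1+x)} .
\label{weight}
\end{equation}

\section{Casimir Force}

\subsection{The energy-momentum tensor and its negative part}

The pressure in the gap is the mean value of
$T_{zz}=\frac12(E_\parallel^2+B_\parallel^2-E_z^2-B_z^2)$, with the zero-point value of free space
subtracted. Positive pressure pushes the plates apart. In the gap, Maxwell's equations give
$\omega B_z=qE_t$ and $\omega E_z=-qB_t$. Each Fourier component therefore contributes
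\begin{equation}
\frac12\big(|E_l|^2+|B_l|^2\big)+\frac{\omega^2-q^2}{2q^2}\big(|E_z|^2+|B_z|^2\big)
=\frac12\sum_\sigma\Big[|\phi'|^2+(\omega^2-q^2)|\phi|^2\Big].
\label{stress}
\end{equation}
When all the sources have one temperature $T$, the result is the Lifshitz pressure
\cite{Lifshitz,Antezza},
\begin{equation}
P_L(T)=\frac{\pi^2T^4}{45}-2T\,{\sum_{n\geq0}}'\sum_\sigma\int\frac{d^2q}{(2\pi)^2}
\left[\frac{\kappa\,r_1r_2x^2}{1-r_1r_2x^2}\right]_{w=(2\pi nT)^2}.
\label{lif}
\end{equation}
The prime gives half weight to $n=0$, and the sum becomes an integral at $T=0$. We always evaluate
$P_L$ with the actual permittivities of the plates, held fixed as $T$ is varied. For a general
temperature profile and any reference temperature $T$, the pressure $P$ satisfies
\begin{equation}
P-P_L(T)=\frac12\sum_\sigma\int\frac{d^2q}{(2\pi)^2}\int_0^\infty d\omega\,
\Big\{(\omega^2-q^2)\big[\Theta_e-\Theta(\omega,T)\big]\nu_e
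+\big[\Theta_o-\Theta(\omega,T)\big]\nu_o\Big\}.
\label{diff}
\end{equation}

Only the even evanescent part of the field enters Eq.~(\ref{diff}) with a negative coefficient. By
Eq.~(\ref{sandwich}), both square brackets are nonnegative for $T=T_-$ and nonpositive for $T=T_+$.
In either case their modulus is at most $\Theta(\omega,T_+)-\Theta(\omega,T_-)$. Hence
\begin{equation}
P_L(T_-)-\mathcal D\leq P\leq P_L(T_+)+\mathcal D,
\label{pre}
\end{equation}
where
\begin{equation}
\mathcal D=\frac12\sum_\sigma\int\frac{d^2q}{(2\pi)^2}\int_0^qd\omega\,\kappa^2
\big[\Theta(\omega,T_+)-\Theta(\omega,T_-)\big]\nu_e .
\label{D}
\end{equation}
The remaining terms of Eq.~(\ref{diff}) are bounded in modulus by
$P_L(T_+)-P_L(T_-)+\mathcal D$. A finite $\mathcal D$ thus also proves that Eq.~(\ref{diff})
converges absolutely.

\subsection{Two-sided Lifshitz inequality}

The heat capacity of an oscillator is $\partial_T\Theta=(y/\sinh y)^2$, with $y=\omega/2T$. It
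increases with $T$, and $(\sinh y/y)^2\geq1+y^2/3$. Therefore
\begin{equation}
\Theta(\omega,T_+)-\Theta(\omega,T_-)\leq
\Delta T\left[\frac{\omega/2T_+}{\sinh(\omega/2T_+)}\right]^2
\leq\Delta T\,\frac{w_+}{w_++\omega^2},\qquad w_+=12\,T_+^2 .
\label{heat}
\end{equation}
At fixed $\omega$ we have $q\,dq=\kappa\,d\kappa$, and the evanescent region becomes the quadrant
$\kappa>0$, $\omega>0$. The integrand of Eq.~(\ref{D}) is positive, so we may integrate first over
$\omega$ at fixed $\kappa$. The sum rule (\ref{sumrule}) and Eq.~(\ref{weight}) give
\begin{equation}
\frac{\mathcal D}{\Delta T}\leq\frac1{4\pi}\int_0^\infty d\kappa\,\kappa^3
\sum_\sigma\big[G(\kappa,0^+)-G(\kappa,w_+)\big]
\leq\frac1{8\pi}\int_0^\infty d\kappa\,\kappa^2\big[\Gamma(\rho_1,\rho_2)-1\big]+C_1,
\label{Dbound}
\end{equation}
with
\begin{equation}
C_1=\frac1{2\pi}\int_0^{\sqrt{12}\,T_+}\frac{\kappa^2\,d\kappa}{e^{\kappa a}+1}
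\leq\min\left\{\frac{2\sqrt3}{\pi}\,T_+^3,\ \frac{3\zeta(3)}{4\pi a^3}\right\}.
\label{C1}
\end{equation}
The last integral in Eq.~(\ref{Dbound}) is largest for $\rho_1=\rho_2=1$, where
$\Gamma-1=2x/(1-x)$. This gives our main result. For all the mirrors and temperature profiles of
Section II, and at every separation,
\begin{equation}
\boxed{\;P_L(T_-)-C\,\Delta T\ \leq\ P\ \leq\ P_L(T_+)+C\,\Delta T,\qquad
C=\frac{\zeta(3)}{2\pi a^3}+C_1\leq\frac{5\zeta(3)}{4\pi a^3}.\;}
\label{main}
\end{equation}
The coefficient $C$ does not depend on the resonances of the atoms, the spectral densities or the
number of layers.

Knowledge of the static response improves the bound. If $\rho_1,\rho_2\leq\rho$ for all $\kappa$,
Eq.~(\ref{Dbound}) allows us to replace $\zeta(3)$ by ${\rm Li}_3(\rho)$ in the first term of $C$.
For two half-spaces with static permittivity $\epsilon_s$ one can take
$\rho=(\epsilon_s-1)/(\epsilon_s+1)$.

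\subsection{The largest repulsion}

We can also bound $P$ itself. By Eq.~(\ref{TETM}), $r_1r_2\geq0$ at every Matsubara frequency, so
all the terms of the sum in Eq.~(\ref{lif}) are attractive. We keep only the TM term with $n=0$ and
use $T_+\geq\Delta T$. Combining this with Eqs.~(\ref{pre}) and (\ref{Dbound}), we find
\begin{equation}
P\leq\frac{\pi^2T_+^4}{45}+\Delta T\left[\frac1{8\pi}\int_0^\infty d\kappa\,\kappa^2\,
\frac{(\rho_1+\rho_2)x-2\rho_1\rho_2x^2}{1-\rho_1\rho_2x^2}+C_1\right].
\end{equation}
The fraction is a M\"obius function of each $\rho_j$ with no pole in $[0,1]$, so its maximum lies
at a corner of the unit square. The corner values are $0$, $x$ and $2x/(1+x)$, and the last is the
largest. Hence
\begin{equation}
\boxed{\;P\leq\frac{\pi^2T_+^4}{45}+\Delta T\left[\frac{3\zeta(3)}{8\pi a^3}+C_1\right].\;}
\label{repulsion}
\end{equation}

For a plate with vacuum behind it, the net force also includes the pressure on its outer face.
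There an evanescent wave is a single exponential, for which Eq.~(\ref{stress}) vanishes. The
propagating waves contribute positively and add up to the blackbody pressure in equilibrium. By the
argument leading to Eq.~(\ref{sandwich}), the outer pressure lies between $\pi^2T_-^4/45$ and
$\pi^2T_+^4/45$.

\subsection{Optimality and limits}

We now construct plates that approach these bounds. Take two half-spaces of free charges
($\omega_0=0$) with the same plasma frequency and with uniform temperatures $T_1$ and $T_2$. The
incoming radiation has temperature $T_2$. The spectral densities are
\begin{equation}
J_j(\omega)=\tfrac12\,m\,\delta\,\omega_P\,\omega\,h_j(\omega/\omega_P),\qquad
h_1(s)=(1-2s^2)_+,\qquad h_2(s)=(2s^2-1)_+\,e^{-s},
\label{baths}
\end{equation}
where $0<\delta<1/2$ and $(\cdot)_+$ denotes the positive part. The first plate absorbs only below
the surface plasmon frequency $\omega_s=\omega_P/\sqrt2$, and the second only above it.

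The even coupled plasmons lie below $\omega_s$ and the odd ones above it. These baths therefore
give them different temperatures, simultaneously for all $\kappa$. Appendix C shows that, as
$\delta\to0$ and $\omega_P\to0$ with $a$, $T_1$ and $T_2$ fixed,
\begin{equation}
P-P_L(T_2)\to-\frac{\zeta(3)}{2\pi a^3}\,(T_1-T_2),\qquad
P\to\frac{\pi^2T_2^4}{45}-\frac{\zeta(3)}{8\pi a^3}\,(4T_1-3T_2).
\label{example}
\end{equation}
The choice $(T_1,T_2)=(T_+,T_-)$ tests the lower bound in Eq.~(\ref{main}), and the opposite choice
tests the upper bound. For either side, the smallest coefficient $C_{\rm opt}$ valid for all
mirrors thus obeys
\begin{equation}
1\leq\frac{2\pi a^3}{\zeta(3)}\,C_{\rm opt}\leq
\min\left\{1+\frac{4\sqrt3}{\zeta(3)}\,(aT_+)^3,\ \frac52\right\}.
\label{opt}
\end{equation}
At $T_+=300$~K and $a\leq1\,\mu$m, this fixes $C_{\rm opt}$ to within $1.3\%$. Since the example
uses homogeneous isothermal plates, neither layering nor temperature gradients increase the leading
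coefficient.

Taking $T_1=0$ and $T_2=T_+$ in Eq.~(\ref{example}), and comparing with Eq.~(\ref{repulsion}),
gives the supremum of the pressure over all mirrors and all temperatures in $[0,T_+]$:
\begin{equation}
\sup P=\frac{3\zeta(3)\,T_+}{8\pi a^3}\,\Big[1+O\big((aT_+)^3\big)\Big].
\label{sup}
\end{equation}
This is three times the magnitude of the classical attraction between Drude metals.

For $\Delta T=0$, Eq.~(\ref{main}) reduces to the equilibrium equality $P=P_L(T)$. The $1+1$
dimensional model of Ref.~\cite{LMR} corresponds to the TE equation with $q=0$, and has no
evanescent sector. In that model $\mathcal D=0$, so the pressure lies between its equilibrium
values at $T_-$ and $T_+$ with no error term.

\section{Bodies of Arbitrary Shape}

A weaker form of Eq.~(\ref{main}) holds without planar symmetry. Consider nonmagnetic bodies of any
shape in $|z|>a/2$, periodic in the lateral coordinate $\mathbf s$ with a common lattice. Their
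susceptibility may be a tensor. We assume that it is analytic for ${\rm Im}\,\omega>0$, where it is
bounded in space and satisfies ${\rm Im}(\omega\chi)\geq0$. Now $P$ denotes the laterally averaged
pressure, and $P_{\rm eq}(T)$ its equilibrium value for the same bodies. We work at fixed Bloch
vector, with norms taken per unit area.

The operator $\mathcal M(\mathbf E,\mathbf B)=(i\nabla\times\mathbf B,-i\nabla\times\mathbf E)$ is
self-adjoint. By passivity, $\mathcal R=[\mathcal M-\omega-(\omega\chi\oplus0)]^{-1}$ has a
nonnegative imaginary part, and $\|\mathcal R\|\leq1/{\rm Im}\,\omega$. The Herglotz representation
then gives, for every square integrable $f$,
\begin{equation}
\langle f,\mathcal R(\omega)f\rangle=\int_{-\infty}^{\infty}\frac{d\mu_f(\omega')}{\omega'-\omega},
\qquad \mu_f(\mathbb R)\leq\|f\|^2 .
\label{mass}
\end{equation}
This is the usual spectral description of a passive medium \cite{FS}.

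The equilibrium spectrum of the observable $\langle f,(\mathbf E,\mathbf B)\rangle$ is
$\Theta\,d\mu_f$. In the steady state it splits into nonnegative contributions of the baths and of
the incoming radiation \cite{Kruger}, so Eq.~(\ref{sandwich}) still holds. The left side of
Eq.~(\ref{stress}) also remains valid. Equation~(\ref{pre}) therefore holds with $P_{\rm eq}$ in
place of $P_L$. The quantity $\mathcal D$ is now built from
$(\kappa^2/2q^2)(|E_z(0)|^2+|B_z(0)|^2)$ at frequencies $|\omega|<q$.

For each lateral wave vector we choose two test fields $f_E$ and $f_B$. They are the piecewise
gradients of $e^{i\mathbf q\cdot\mathbf s}v(z)$, with
\begin{equation}
v_E=\frac{\sinh qz}{2\sinh(qa/2)}\,\theta(a/2-|z|),\qquad
v_B=-\frac14\sum_\pm{\rm sgn}(z\mp a/2)\,e^{-q|z\mp a/2|}.
\end{equation}
Their squared norms are $\|f_E\|^2=\frac q2\coth(qa/2)$ and $\|f_B\|^2=\frac q4(1+e^{-qa})$. We
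integrate by parts, using $\nabla\cdot\mathbf E=0$ in the gap and $\nabla\cdot\mathbf B=0$
everywhere. Since $E_z''=\kappa^2E_z$ in the gap, and likewise for $B_z$, each frequency component
obeys
\begin{equation}
\langle f_E,\mathbf E\rangle=\tfrac12\big[E_z(a/2)+E_z(-a/2)\big]=\cosh(\kappa a/2)\,E_z(0),\qquad
\langle f_B,\mathbf B\rangle=\cosh(\kappa a/2)\,B_z(0).
\label{test}
\end{equation}

The product formula for $\cosh$ gives $\cosh(qa/2)\leq\cosh(\kappa a/2)\cosh(\omega a/2)$.
Comparing Taylor coefficients gives $\cosh(y/\sqrt3)\leq\sinh y/y$. For $aT_+\leq1/\sqrt3$, the
first inequality in Eq.~(\ref{heat}) therefore implies
\begin{equation}
\frac{\kappa^2}{q^2}\big[\Theta(\omega,T_+)-\Theta(\omega,T_-)\big]
\leq\Delta T\,\frac{\cosh^2(\kappa a/2)}{\cosh^2(qa/2)} .
\end{equation}
Using Eqs.~(\ref{mass}) and (\ref{test}), we obtain
\begin{equation}
\frac{\mathcal D}{\Delta T}\leq\frac12\int\frac{d^2q}{(2\pi)^2}\,
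\frac{\|f_E\|^2+\|f_B\|^2}{\cosh^2(qa/2)}
=\frac1{4\pi}\int_0^\infty dq\,q^2\left[\frac1{e^{qa}-1}+\frac2{e^{qa}+1}\right]
=\frac{5\zeta(3)}{4\pi a^3}.
\end{equation}
A wider gap contains an empty slab of width $1/\sqrt3\,T_+$, to which the same argument applies.
In all cases,
\begin{equation}
P_{\rm eq}(T_-)-\frac{5\zeta(3)\Delta T}{4\pi\ell^3}\leq P\leq
P_{\rm eq}(T_+)+\frac{5\zeta(3)\Delta T}{4\pi\ell^3},\qquad
\ell=\min\Big\{a,\frac1{\sqrt3\,T_+}\Big\}.
\label{shape}
\end{equation}
When $\ell=a$, no periodic patterning can exceed the coefficient reached by the flat plates of
Section IV by more than a factor $5/2$.

\section{Conclusions}

We have extended the equilibrium result of Ref.~\cite{LMR} to a two-sided inequality,
Eq.~(\ref{main}), valid for the electromagnetic field, arbitrary multilayers and arbitrary bath
temperatures. In equilibrium the spectral densities affect the force only through the permittivity
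at imaginary frequencies. Out of equilibrium even very weak baths can change the force by a finite
amount, because they decide which modes are heated. The sum rule at fixed decay constant limits
this effect, however sharp the resonances are.

At short distances the optimal coefficient is $\zeta(3)k_B/2\pi a^3$, and the supremum of the
repulsion is $3\zeta(3)k_BT_+/8\pi a^3$. At $a=1\,\mu$m these are about $2.6\,\mu$Pa per kelvin
and, for $T_+=300$~K, about $0.6$~mPa. The plates that approach these values are idealized, since
they need a low plasma frequency and band-limited baths.

Some questions remain open. For $aT_+\gtrsim1$ we have determined the optimal coefficient only to
within a factor $5/2$. The same factor remains for patterned bodies with $aT_+\leq1/\sqrt3$. Our
results concern steady states of linear, passive and nonmagnetic media. They do not cover
transients, or sources with a photon chemical potential such as those of Ref.~\cite{Khodja}.

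\appendix

\section{Spectra of the stationary field}

Let $u(z)=G(z,0)$ at a real frequency. The baths produce a noise polarization $\mathbf p$, whose
Cartesian components are independent and delta correlated in space. Each species contributes
$(2/\pi\omega)\,\Theta(\omega,T)\,{\rm Im}\,\chi$ to its spectrum, with its own susceptibility and
local temperature \cite{LMR,LMRT}. Up to phases that drop out of the spectra, Maxwell's equations
give the Langevin field
\begin{equation}
\phi^{\rm TE}_L(0)=\omega\int dz\,u\,p_t,\qquad
\phi^{\rm TM}_L(0)=\int\frac{dz}{\epsilon}\,\big(u'p_l+iq\,u\,p_z\big).
\end{equation}
A species in the slice $dz$ thus adds $(2/\pi\omega)\,\Theta\,{\rm Im}\,\chi\,A\,dz$ to the
spectrum of $\phi(0)$. Here $A=\omega^2|u|^2$ for TE and $A=(|u'|^2+q^2|u|^2)/|\epsilon|^2$ for TM.

On the other hand, we multiply Eq.~(\ref{green}) by $u^*$, integrate, and take the imaginary part.
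The result is
\begin{equation}
{\rm Im}\,G=\int dz\,A\,{\rm Im}\,\chi+\Phi_++\Phi_-,\qquad
\Phi_\pm=\pm\lim_{z\to\pm\infty}{\rm Im}\,\frac{u^*u'}{\alpha}\geq0 .
\label{identity}
\end{equation}
A flux $\Phi_\pm$ is nonzero only when the corresponding outer layer is transparent, with a real
normal wave number $K$. Suppose that a wave of unit amplitude incident from that side produces the
field $\tau$ at $z=0$. By reciprocity, $\Phi_\pm=\alpha|\tau|^2/4K$. The amplitude of the incoming
thermal radiation has spectrum $(2/\pi\omega)\,\Theta\,\alpha/4K$, so the vacuum contribution is
$(2/\pi\omega)\,\Theta\,\Phi_\pm$.

The spectrum of $\phi(0)$ is therefore obtained by multiplying each nonnegative term of
Eq.~(\ref{identity}) by $(2/\pi\omega)\,\Theta$, at the temperature of its source. This proves
Eq.~(\ref{sandwich}) for $\Theta_e$. For $\Theta_o$ one repeats the calculation with
$u=\partial_{z'}G(z,0)$, which replaces ${\rm Im}\,G$ by $-{\rm Im}\,H$.

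The same identity shows that an outgoing solution without sources must vanish in an absorbing
layer, and hence everywhere. The Wronskian is therefore nonzero at all real frequencies outside the
exceptional set. There $G$ and $H$ are continuous functions of $q^2$, $w$, the permittivities and
the two outer decay constants. In the outer layers, $k^2$ approaches its real frequency value from
${\rm Im}\,k^2\leq0$, whether $q$ or $\kappa$ is held fixed. The two boundary values are thus
equal.

\section{Comparison of the TE and TM admittances}

Let $w>0$, so that $\epsilon\geq1$ and $k\geq\kappa$. The local admittances $Y=-u'/\alpha u$ of the
decaying solutions are positive and continuous functions of the depth $y$. They satisfy
\begin{equation}
Y_{\rm TE}'=Y_{\rm TE}^2-k^2,\qquad Y_{\rm TM}'=\epsilon\,Y_{\rm TM}^2-\frac{k^2}\epsilon .
\end{equation}
In the outermost layer $Y_{\rm TE}=k$ and $Y_{\rm TM}=k/\epsilon$.

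If $Y_{\rm TE}<\kappa$ at some depth, it decreases from there on and cannot reach its final value
$k\geq\kappa$. Hence $Y_{\rm TE}\geq\kappa$, which means $r^{\rm TE}\leq0$.

The product $U=Y_{\rm TE}Y_{\rm TM}$ obeys
\begin{equation}
U'=\big(Y_{\rm TE}+\epsilon\,Y_{\rm TM}\big)\Big(U-\frac{k^2}\epsilon\Big),\qquad
\frac{k^2}\epsilon=\frac{\kappa^2}\epsilon+w\Big(1-\frac1\epsilon\Big).
\end{equation}
For $w\leq\kappa^2$ we have $k^2/\epsilon\leq\kappa^2$ in every layer. If $U>\kappa^2$ at some
depth, it increases from there on and cannot reach its final value $k^2/\epsilon$. Hence
$Y_{\rm TM}\leq\kappa^2/Y_{\rm TE}$, and at the surface
\begin{equation}
r^{\rm TM}\geq\frac{\kappa-\kappa^2/Y_{\rm TE}}{\kappa+\kappa^2/Y_{\rm TE}}=-r^{\rm TE}.
\end{equation}
This proves Eq.~(\ref{TETM}).

\section{Pressure between the extremal plates}

With $v=w/\omega_P^2$, the baths (\ref{baths}) give
\begin{equation}
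\epsilon_j=1+\frac1{v}\left[1+\delta\int_0^\infty\frac{h_j(s)\,ds}{v+s^2}\right]^{-1}.
\end{equation}
The $h_j$ are Lipschitz functions, so the permittivities are continuous at positive real
frequencies. One plate absorbs at every frequency except $\omega_s$. At that frequency the
dispersion relation has solutions only for isolated values of $q$, which do not contribute.

For $0<\omega<\omega_s$ we have $-1/2<v<0$, and the integral for $j=2$ lies between $0$ and $2$.
Since $\delta<1/2$, it follows that $\epsilon_2<0$. The second plate is then lossless and opaque,
and the only source is the bath of the first plate. For $\omega>\omega_s$ the first plate is
lossless, and all the sources have temperature $T_2$. Equation~(\ref{diff}) becomes exactly
\begin{equation}
P-P_L(T_2)=\frac12\sum_\sigma\int\frac{d^2q}{(2\pi)^2}\int_0^{\omega_s}d\omega\,
\big[\Theta(\omega,T_1)-\Theta(\omega,T_2)\big]\big[(\omega^2-q^2)\nu_e+\nu_o\big].
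\label{band}
\end{equation}
Because $0\leq\Theta-T\leq\omega/2$, the first bracket tends uniformly to $T_1-T_2$ as
$\omega_P\to0$.

Consider first the propagating region $q<\omega<\omega_s$. We apply Eq.~(\ref{rep}) at fixed $q$
with $w=\omega_s^2$, and then Eq.~(\ref{range}). This gives
\begin{equation}
\int_0^{\omega_s}d\omega\,(\omega^2\nu_e+\nu_o)\leq2\omega_s^2\,G+2H\leq2\kappa\coth(\kappa a/2),
\qquad \kappa=\sqrt{q^2+\omega_s^2}.
\end{equation}
The right side stays bounded, while the area of the disk $q<\omega_s$ tends to zero. The
propagating contribution therefore vanishes in the limit.

In the evanescent region we fix $\kappa>0$ and $v>0$. As $\delta,\omega_P\to0$, we have
$\epsilon_j\to1+1/v$ and $0\leq w\chi\leq\omega_P^2\to0$. Hence $r_j^{\rm TE}\to0$ and
$r_j^{\rm TM}\to1/(1+2v)$. At $w=0^+$ we have $r_j^{\rm TM}=1$ exactly, and again
$r_j^{\rm TE}\to0$. The right sides of Eq.~(\ref{sumrule}) thus tend to zero for TE waves. For TM
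waves, Eq.~(\ref{GH}) gives
\begin{align}
G(\kappa,0^+)-G(\kappa,w)&\to\frac{x}{\kappa(1-x)}\,\frac{v}{v+(1-x)/2},\label{limG}\\
H(\kappa,w)-H(\kappa,0^+)&\to\frac{\kappa x}{1+x}\,\frac{v}{v+(1+x)/2}.\label{limH}
\end{align}

By Eq.~(\ref{range}), the measures that represent $G$ and $H$ have total masses at most
$1/(\kappa\sinh\kappa a)$ and $\kappa/\sinh\kappa a$, respectively. Regard them as measures in the
variable $\omega/\omega_P$. Any vague limit point on $[0,\infty)$ has the transform (\ref{limG}) or
(\ref{limH}), and the transform determines the measure. The even measure therefore converges to a
point mass $x/[\kappa(1-x)]$ at $\omega^2/\omega_P^2=(1-x)/2$, which lies strictly inside the band
$\omega<\omega_s$. The odd measure converges to a point mass at $\omega^2/\omega_P^2=(1+x)/2$, which
lies strictly outside it.

Inside the band the first plate absorbs, so the measures equal $\nu_e\,d\omega$ and
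$\nu_o\,d\omega$. The bounds on the total masses justify dominated convergence in $\kappa$.
Equation~(\ref{band}) then tends to
\begin{equation}
-\frac{T_1-T_2}{4\pi}\int_0^\infty d\kappa\,\frac{\kappa^2x}{1-x}
=-\frac{\zeta(3)}{2\pi a^3}\,(T_1-T_2).
\end{equation}

Finally, all the reflection coefficients in Eq.~(\ref{lif}) tend to zero, except the TM ones at
$n=0$, which equal $1$. The terms are dominated by those for ideal mirrors. Hence
$P_L(T_2)\to\pi^2T_2^4/45-\zeta(3)T_2/8\pi a^3$, which also holds for $T_2=0$. This completes the
proof of Eq.~(\ref{example}).

\end{document}
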